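\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\overline{\partial}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[CR eigenvalue estimate and Weyl law]{CR eigenvalue estimate without symmetry and a Weyl law for weakly pseudoconvex CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact weakly pseudoconvex CR manifold of dimension $2d+1$. When $X$ has a transversal CR $S^1$-action, Wang and Zhou showed that $\Box_b$ has at most $C(1+\lambda)^qm^{d-q}$ eigenvalues below $\lambda\le m$ on the $m$-th Fourier component of the $(d,q)$-forms. We extend this estimate to manifolds with no group action. In the presence of the action, we improve the bound to $C(1+\lambda)^{d-s}m^s$, where $s=\min\{r,d-q\}$ and $r$ is the maximal rank of the Levi form. We also compute the leading term. The resulting Weyl law holds on every such $X$ for $m^\varepsilon\le\lambda\ll m$, and we show that this range cannot be enlarged downwards in general. If $q\le d-r$, it holds throughout $1\ll\lambda\ll m$. As an application, we prove the semipositive case of a conjecture of Ma, Marinescu and Zelditch on arbitrary compact complex manifolds.
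\end{abstract}
\maketitle

\section{Introduction}

Let $(X,T^{1,0}X)$ be a compact connected CR manifold of real dimension $2d+1$, $d\ge1$. Let $T$ be a real vector field transversal to $T^{1,0}X\oplus T^{0,1}X$. We assume throughout that $X$ is weakly pseudoconvex, that is, the Levi form $\cL$ normalized by $T$ is positive semidefinite. A Hermitian metric gives the Kohn Laplacian $\Box_b$ on the space $\Omega^{p,q}(X)$ of smooth $(p,q)$-forms, $0\le p,q\le d$, and its quadratic form
\[
Q(u)=\|\db_bu\|^2+\|\db_b^*u\|^2 .
\]
This operator is not elliptic, and it may have infinitely many small eigenvalues. To count them one has to restrict the frequency along $T$.

Suppose that $T$ generates a CR $S^1$-action which preserves the metric. Then $\Box_b$ acts on $\Omega^{p,q}_m(X)=\{u:Tu=imu\}$ with discrete spectrum, and its kernel there is isomorphic to the Fourier component $H^{p,q}_{b,m}(X)$ of the Kohn-Rossi cohomology \cite{HL,WZ}. Let $\cH^{p,q}_{b,m,\le\lambda}$ be the span of the eigenforms with eigenvalue at most $\lambda$. The main theorem of Wang and Zhou \cite{WZ} says that, for large $m$,
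\begin{equation}\label{WZ}
\dim\cH^{d,q}_{b,m,\le\lambda}\le C(1+\lambda)^q(m+\lambda)^{d-q}.
\end{equation}
For the circle bundle of a semipositive line bundle this is due to Berndtsson \cite{Be}, who also gave examples where the order is attained.

Berndtsson's estimate has been extended to vector bundle coefficients and to other positivity conditions \cite{WZ2,Wa}. For $\lambda=0$ there has been recent progress on complex manifolds. Qin \cite{Qin} and Chen, Shao, Wang and Zhou \cite{CSWZ} obtained the bound $O(m^{d-q})$ for nef line bundles on compact K\"ahler manifolds. Qin also studied how the bound depends on the rank of the curvature, as we recall below.

This paper answers three questions about \eqref{WZ}. Is the circle action needed? Which exponent does a given Levi form allow? What is the leading term? Our first result removes the action. Here $T$ acts on forms through a fixed unitary connection $\nabla$.

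\begin{thm}\label{A}
Let $X$ be any compact weakly pseudoconvex CR manifold, with $T$ as above. There is a constant $C$ with the following property. Let $m\ge1$, $\lambda\ge0$ and $0\le\ell\le m/2$ be real numbers, and let $V\subset\Omega^{p,q}(X)$ be a linear subspace on which
\[
Q(u)\le\lambda\|u\|^2,\qquad \|(\nabla_T-im)u\|\le\ell\|u\| .
\]
Then
\[
\dim V\le C(1+\ell)(1+\lambda)^q(m+\lambda)^{d-q}.
\]
\end{thm}

The flow of $T$ need not be periodic, and it need not preserve the CR structure or the metric. No embeddability is assumed. Estimate \eqref{WZ} is the case of a circle action with $p=d$ and $\ell=0$. The order is sharp in all three parameters (Remark \ref{sharp}).

In the next three theorems, $T$ generates an effective CR $S^1$-action and the metric is invariant. We put
\[
r=\max_{x\in X}\operatorname{rank}\cL_x,\qquad s=\min\{r,d-q\},\qquad k=d-s,
\]
and $X_j=\{x:\operatorname{rank}\cL_x=j\}$. The rank may vary from point to point.

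\begin{thm}\label{B}
There is a constant $C$ such that, for all integers $m\ge1$ and all $\lambda\ge0$,
\[
\dim\cH^{p,q}_{b,m,\le\lambda}\le C(1+\lambda)^{k}(m+\lambda)^{s}.
\]
\end{thm}

Let $\det'\cL_x$ be the product of the nonzero eigenvalues of $\cL_x$.

\begin{thm}[Weyl law]\label{C}
Let $(m,\lambda)$ run through a sequence with $\lambda\to\infty$ and $\lambda/m\to0$. Assume one of the following:
\begin{itemize}
\item[(a)] $\lambda\ge m^\varepsilon$ for some $\varepsilon>0$;
\item[(b)] $X_s$ differs from its interior by a set of measure zero.
\end{itemize}
Then
\[
\lim\frac{\dim\cH^{p,q}_{b,m,\le\lambda}}{\lambda^km^s}
=\binom dp\binom kq\frac{1}{2^{k+1}\pi^{d+1}k!}\int_{X_s}{\det}'\cL_x\,dv_X .
\]
\end{thm}

Condition (b) holds for real analytic data. It also holds whenever $q\le d-r$, since $X_s=X_r$ is then open and nonempty. In these degrees the limit is positive, so Theorem \ref{B} gives the true order on \emph{every} $X$. For $\lambda$ proportional to $m$, the asymptotics on complex manifolds go back to Demailly \cite{De}.

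One would like to drop both (a) and (b). This is impossible, and (a) is the exact condition under which the formula holds for all $X$.

\begin{thm}\label{D}
Let $1\le q\le d$, and let $\lambda_m\to\infty$ satisfy $\liminf\log\lambda_m/\log m=0$. Then there is an $X$ for which $s=d-q$ and $X_s$ has positive measure, but $\cH^{p,q}_{b,m,\le\lambda_m}=0$ for infinitely many $m$.
\end{thm}

We give two applications. The first identifies the manifolds on which \eqref{WZ} is sharp.

\begin{cor}\label{E}
We have $\dim\cH^{p,q}_{b,m,\le\lambda}=o\big((1+\lambda)^qm^{d-q}\big)$ as $m/(1+\lambda)\to\infty$ if and only if $X_{d-q}$ has measure zero. In that case $\dim H^{p,q}_{b,m}(X)=o(m^{d-q})$.
\end{cor}

\begin{cor}\label{F}
Let $M$ be a compact complex manifold of dimension $d$, and $E$ a holomorphic vector bundle on $M$. Let $L$ be a Hermitian holomorphic line bundle whose curvature is semipositive and of rank at most $r$ everywhere. Then
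\[
\dim H^q(M,L^m\otimes E)=O(m^{\min\{r,d-q\}}).
\]
\end{cor}

Ma, Marinescu and Zelditch \cite{MMZ} conjectured the bound $O(m^r)$ for curvature of rank at most $r$ and of any sign (see the discussion in \cite{Qin}). Bouche \cite{Bo} had obtained it when the kernel of the curvature contains a smooth foliation of codimension $r$. Qin \cite{Qin} proved $O(m^{r+\varepsilon})$ in general, with logarithmic refinements. Qin reached the exact exponent in degrees $0$ and $d$, and for nef bundles on manifolds of Fujiki's class. Corollary \ref{F} removes the loss for semipositive bundles on all compact complex manifolds.

\begin{rmk}
We do not prove Theorems \ref{B} and \ref{C} without the circle action, and we do not settle the conjecture of \cite{MMZ} for indefinite curvature. When the integral in Theorem \ref{C} vanishes, we do not determine the true order.
\end{rmk}

We now outline the proofs. As in \cite{Be,WZ}, the exponent $q$ comes from showing that a low eigenform has mass $O((\lambda h^2)^q)$ on a tube of radius $h$. The proof given there uses Siu's $\partial\db$-formula and holomorphic coordinates. We use instead an uncertainty principle and the heat flow with a Gaussian weight, in the manner of Huisken's monotonicity formula \cite{Hu}. Pseudoconvexity enters only through Kohn's microlocal estimate \cite{Ko}. The exponent $r$ comes from a mean value inequality, proved by the contact set method of Alexandrov, Bakelman and Pucci \cite[\S9.1]{GT}. It needs no foliation. For the Weyl law we rescale at a point, as in \cite{Bm,HL}, but with two different scales, and we pass to the limit by Mosco's method \cite{Mo}.

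The paper is organized as follows. Section \ref{s2} collects the basic identities. Sections \ref{s3} and \ref{s4} prove Theorem \ref{A}. Section \ref{s5} describes the local picture under a circle action, and Section \ref{s6} proves Theorem \ref{B}. Section \ref{s7} develops the scaling technique, which is used in Section \ref{s8} to prove Theorem \ref{C}. That section also proves Theorem \ref{D}. The applications are in Section \ref{s9}.

\section{Hermitian CR geometry with a transversal vector field}\label{s2}

Let $\omega_0$ be the real $1$-form that vanishes on $T^{1,0}X\oplus T^{0,1}X$ and has $\omega_0(T)=-1$. The Levi form is $\cL(U,\overline V)=\frac1{2i}\omega_0([U,\overline V])$. Our metric is the Hermitian extension of a Riemannian metric for which $|T|=1$ and $\C T$, $T^{1,0}X$, $T^{0,1}X$ are orthogonal. Its volume form is $dv_X$, and the eigenvalues of $\cL$ are $0\le\mu_1\le\dots\le\mu_d$. We put
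\[
D=-i\nabla_T,\qquad \Lambda=1+\lambda .
\]
For a circle action we choose $\nabla$ invariant, with $\nabla_T$ equal to the Lie derivative. Then $D=m$ on $\Omega^{p,q}_m(X)$. Constants $C,c>0$ never depend on $m,\lambda,\ell$.

Let $Z_1,\dots,Z_d$ be a local orthonormal frame of $T^{1,0}X$, with dual frame $e^j$ annihilating $T$. Write $\nabla_j=\nabla_{Z_j}$ and $\nb_j=\nabla_{\overline Z_j}$. Let $\epsilon_j=\overline{e}^j\wedge$ and $\iota_j=\epsilon_j^*$. Then
\begin{equation}\label{symb}
\db_b=\sum\epsilon_j\nb_j+O(1),\qquad \db_b^*=-\sum\iota_j\nabla_j+O(1),
\end{equation}
where $O(1)$ denotes a smooth operator of order zero.

We use nothing about $\db_b$ beyond \eqref{symb} and, for a circle action, its invariance. So the bundle $\Lambda^pT^{*1,0}X$ may be replaced everywhere by another Hermitian coefficient bundle, equivariant in the case of an action.

Put $|\nb u|^2=\sum|\nb_ju|^2$ and $|\nabla_Hu|^2=|\nb u|^2+\sum|\nabla_ju|^2$. The endomorphism $\cL_q=\sum\cL(Z_j,\overline Z_l)\epsilon_l\iota_j$ is semipositive. Its eigenvalues are the sums of $q$ of the $\mu_j$.

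\begin{lemma}
For $u\in\Omega^{p,q}(X)$,
\begin{align}
Q(u)&=\|\nb u\|^2+2\Re(\cL_qDu|u)+O\big(\|u\|\|\nb u\|+\|u\|^2\big),\label{basic}\\
\|\nabla_Hu\|^2&\le C\big(\|\nb u\|^2+\|Du\|\|u\|+\|u\|^2\big).\label{hor}
\end{align}
\end{lemma}

\begin{proof}
We work modulo first order operators that involve only the $\nabla_j$ and $\nb_j$. Then $[\nabla_j,\nb_l]\equiv2\cL(Z_j,\overline Z_l)D$. Since $\iota_j\epsilon_l+\epsilon_l\iota_j=\delta_{jl}$, we get
\[
\Box_b\equiv-\sum\nabla_j\nb_j+2\cL_qD,\qquad -\sum\nb_j\nabla_j\equiv-\sum\nabla_j\nb_j+2(\operatorname{tr}\cL)D .
\]
Pair with $u$. In the first order terms, integrate each $\nabla_j$ by parts.
\end{proof}

We shall also use the localization formula. If $R$ is a first order operator and $\phi$ is a real Lipschitz function, then expanding $R(\phi u)$ gives
\begin{equation}\label{ims}
\|R(\phi u)\|^2=\Re(Ru|R(\phi^2u))+\|[R,\phi]u\|^2 .
\end{equation}

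\section{A preparation for counting: the mass on thin tubes}\label{s3}

Cover $X$ by finitely many boxes $U=(-a,a)^{2d+1}$ with coordinates $(y,t)\in\R^{2d}\times\R$ in which $T=\partial_t$. We require that the coordinates and the frame $Z_j$ extend past the closure of the tripled box. Fix one box. Put $W=1+\ell$, so that $1\le W\le2m$, and define
\[
\cE(u)=\tfrac12\big(Q(u)+\|\nb u\|^2\big)+\Lambda W^{-2}\|(D-m)u\|^2,\qquad u\in H^1_0(U).
\]
By \eqref{hor}, this form is closed. It defines a self-adjoint operator $P\ge0$ with compact resolvent. By \eqref{ims},
\begin{equation}\label{imsE}
\Re\cE(u,\phi^2u)=\cE(\phi u)-\int\Gamma(\phi)|u|^2dv_X,\qquad
\Gamma(\phi)=|\db_b\phi|^2+\Lambda W^{-2}|T\phi|^2 .
\end{equation}
Fix $K\ge1$, and let $\cF$ be the span of the eigenforms of $P$ with eigenvalue at most $K\Lambda$. Constants may now depend on $K$.

Fix $y_0$. Write $e^j=\sum a_{jl}(y,t)dy_l$, and set $\zeta_j=\sum a_{jl}(y_0,t)(y-y_0)_l$. Then $|\zeta|$ is comparable to $|y-y_0|$, and $d\zeta_j=e^j+O(|\zeta|)$. Hence
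\[
|\db_b|\zeta||\le\tfrac12+C|\zeta|,\qquad |T|\zeta||\le C|\zeta| .
\]
It follows that $\Gamma(|\zeta|)^{1/2}\le\frac12(1+A|\zeta|)$, where $A=C_0\sqrt\Lambda$ and $C_0\ge1$ is a fixed constant. So
\begin{equation}\label{f}
f=\frac{|\zeta|}{1+A|\zeta|}\qquad\text{satisfies}\qquad\Gamma(f)\le\frac14 .
\end{equation}

\begin{lemma}[Uncertainty principle]\label{unc}
For every $(p,q)$-form $v\in H^1_0(U)$,
\[
q\|v\|^2\le\big(Q(v)^{1/2}+\|\nb v\|+CA\|v\|\big)\|fv\| .
\]
\end{lemma}

\begin{proof}
Put $g_j=\overline\zeta_j/(1+A|\zeta|)$ and $I=\sum g_j\iota_j$. Then $|g|=f$. Since $(1+A|\zeta|)^{-1}=1-Af$, we have $\overline Z_lg_j=\delta_{jl}+O(Af)$. By \eqref{symb} and $\sum\epsilon_j\iota_j=q$,
\[
\db_bI+I\db_b=q+\sum g_j\nb_j+O(Af).
\]
Pair this identity with $v$. Because $|Iv|^2+|I^*v|^2=f^2|v|^2$, the left side contributes at most
\[
|(Iv|\db_b^*v)|+|(\db_bv|I^*v)|\le Q(v)^{1/2}\|fv\|. \qedhere
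\]
\end{proof}

\begin{lemma}\label{tube}
For all $u\in\cF$, all $y_0$ and all $h>0$,
\[
\int_{|y-y_0|<h}|u|^2dv_X\le C(\Lambda h^2)^q\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Let $u\ne0$. For $0\le\tau\le1/\Lambda$ put
\[
u_\tau=e^{\tau P}u,\qquad b=(h^2+\tau)^{-1},\qquad v=e^{-bf^2/2}u_\tau,\qquad J(\tau)=\|v\|^2 .
\]
Since $b'=-b^2$, formulas \eqref{imsE} and \eqref{f} give
\[
J'=b^2\|fv\|^2+2\Re\cE(u_\tau,e^{-bf^2}u_\tau)\ge2\cE(v)+\tfrac12b^2\|fv\|^2=:\Sigma J .
\]
We have $Q(v)^{1/2}+\|\nb v\|\le2\cE(v)^{1/2}$ and $2b\,\cE(v)^{1/2}\|fv\|\le\Sigma J$. So Lemma \ref{unc}, multiplied by $b/J$, gives $qb\le\Sigma+CA\sqrt\Sigma$. Whether or not $\Sigma\le qb$, this implies
\begin{equation}\label{ode}
J'\ge\big(qb-CA\sqrt b\big)J .
\end{equation}
Now $\int_0^{1/\Lambda}A\sqrt b\,d\tau\le2C_0$ and $\int_0^{1/\Lambda}b\,d\tau\ge-\log(\Lambda h^2)$. Therefore
\[
J(0)\le C(\Lambda h^2)^qJ(1/\Lambda)\le C(\Lambda h^2)^qe^{2K}\|u\|^2 .
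\]
Finally, $e^{-f^2/h^2}\ge c$ where $|y-y_0|<h$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s4}

The proof has three steps.

\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{countP}
N:=\dim\cF\le CW\Lambda^q(m+\Lambda)^{d-q}.
\end{equation}
Let $u_1,\dots,u_N$ be an orthonormal basis of $\cF$, extended by zero outside $U$. By the definition of $\cE$ and by \eqref{hor},
\begin{equation}\label{uj}
\|(D-m)u_j\|\le CW,\qquad \|\nabla_Hu_j\|^2\le C(m+\Lambda).
\end{equation}
Consider the matrix $G(x)=(\langle u_i(x)|u_j(x)\rangle)_{i,j}$, and write $|G|$ for its operator norm. The rank of $G(x)$ is at most that of the bundle of $(p,q)$-forms. Hence
\[
N=\int\operatorname{tr}G\,dv_X\le C\int|G|\,dv_X .
\]
Let $Y_l=\partial_{y_l}+b_l(y,t)T$ be the vector fields with $\omega_0(Y_l)=0$. Both $\nabla$ and $\nabla_T-im$ are compatible with the metric. So \eqref{uj} and the Cauchy-Schwarz inequality give
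\begin{equation}\label{dG}
\int|Y_lG|\,dv_X\le CN(m+\Lambda)^{1/2},\qquad \int|TG|\,dv_X\le CNW .
\end{equation}

Let $\delta>0$ be small and $h=\delta(m+\Lambda)^{-1/2}$. Tile the $y$-space by cubes of side $h$. Over the cube with center $y_0$, consider
\[
\Psi(y,\sigma)=\Big(y,\ \sigma+\sum b_l(y_0,\sigma)(y-y_0)_l\Big),\qquad|\sigma|<2a .
\]
This is a diffeomorphism onto its image, with Jacobian between $1/2$ and $2$. The image contains the part of $U$ over the cube. Moreover,
\[
\Psi_*\partial_{y_l}=Y_l+O(h)T,\qquad\Psi_*\partial_\sigma=(1+O(h))T .
\]
Cut the $\sigma$-interval into pieces of length comparable to $\delta/W$. The images under $\Psi$ are disjoint cells that cover $U$, and there are at most $Ch^{-2d}W/\delta$ of them.

Let $\overline G$ be the mean of $G$ on a cell, taken with respect to $dy\,d\sigma$. On a rectangular box with sides $h_i$ one has $\int|G-\overline G|\le\sum h_i\int|\partial_iG|$. This holds for any norm, as one sees by averaging in one variable at a time. Also, by Lemma \ref{tube},
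\[
\int_{\rm cell}|\overline G|\le C\sup_{u\in\cF,\ \|u\|=1}\int_{\rm cell}|u|^2dv_X\le C(\Lambda h^2)^q .
\]
Summing over the cells and using \eqref{dG}, we get
\[
N\le C\delta^{-1}Wh^{-2d}(\Lambda h^2)^q+CN\Big(h(m+\Lambda)^{1/2}+(h^2+\delta/W)W\Big).
\]
Since $W\le2m$, the last term is at most $C\delta N$. A fixed small $\delta$ gives \eqref{countP}.

\medskip\noindent\textbf{Step 2.} For each box $U_\alpha$ we construct a linear map $S_\alpha:V\to C_c^\infty(U_\alpha)$ such that
\begin{equation}\label{S}
\sum_\alpha\|S_\alpha u\|^2\ge\tfrac1{16}\|u\|^2,\qquad \cE(S_\alpha u)\le C\Lambda\|u\|^2 .
\end{equation}
Choose real $\chi_\alpha,\widetilde\chi_\alpha\in C_c^\infty(U_\alpha)$ with $\sum\chi_\alpha^2=1$, $0\le\widetilde\chi_\alpha\le1$, and $\widetilde\chi_\alpha=1$ on the support of $\chi_\alpha$. Let $u\in V$, $\|u\|=1$. Since $\|Du\|\le2m$, \eqref{basic} and \eqref{hor} give $\|\nabla_Hu\|^2\le C(m+\Lambda)$. For bounded $m$ we can therefore take $S_\alpha u=\chi_\alpha u$. From now on $m$ is large.

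Trivialize the bundle of forms on $U_\alpha$ by an orthonormal frame that is parallel along $T$. Then $D=-i\partial_t$. Write $dv_X=\varrho\,dy\,dt$, and regard $g_\alpha=\varrho^{1/2}\chi_\alpha u$ as a vector valued function on $\R^{2d+1}$. Choose $\beta\in C_c^\infty(0,\infty)$ with $0\le\beta\le1$ and $\beta=1$ on $[1/4,7/4]$. Put
\[
v_\alpha=\beta(D/m)g_\alpha,\qquad S_\alpha u=\varrho^{-1/2}\widetilde\chi_\alpha v_\alpha .
\]
By Plancherel's theorem,
\[
\Big(\sum\|\chi_\alpha u-S_\alpha u\|^2\Big)^{1/2}\le\frac4{3m}\Big(\sum\|(D-m)g_\alpha\|^2\Big)^{1/2}\le\frac{4(\ell+C)}{3m}\le\frac34 .
\]
This gives the first inequality in \eqref{S}. Also $\|(D-m)S_\alpha u\|\le CW$.

The operator $\beta(D/m)$ is convolution in $t$ with $m\check\beta(mt)$. So its commutator with a fixed smooth compactly supported matrix function has norm $O(1/m)$. Let $R$ be $\widetilde\chi_\alpha$ times the first order part of $\db_b$ or of $\db_b^*$. Then
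\[
\|Rv_\alpha\|\le\|Rg_\alpha\|+Cm^{-1}\|g_\alpha\|_{H^1}\le C\sqrt\Lambda ,
\]
because $\|g_\alpha\|_{H^1}\le C(m+\sqrt\Lambda)$. Hence $Q(S_\alpha u)\le C\Lambda$.

It remains to bound $\|\nb S_\alpha u\|$. Choose a real $\gamma\in C_c^\infty(0,\infty)$ with $\gamma(\tau)=\sqrt\tau$ on the support of $\beta$. Put $\gamma_m=\gamma(D/m)$, so that $Dv_\alpha=m\gamma_m^2v_\alpha$. With $M=\widetilde\chi_\alpha^2\cL_q\ge0$,
\[
\Re(MDv_\alpha|v_\alpha)=m(M\gamma_mv_\alpha|\gamma_mv_\alpha)+m\Re([M,\gamma_m]\gamma_mv_\alpha|v_\alpha)\ge-C .
\]
The left side differs from $\Re(\cL_qDS_\alpha u|S_\alpha u)$ by $O(1)$. So \eqref{basic} gives $\|\nb S_\alpha u\|^2\le C\Lambda$, and \eqref{S} is proved.

\medskip\noindent\textbf{Step 3.} By \eqref{S}, the map $u\mapsto(S_\alpha u)_\alpha$ is injective. On its image, the Rayleigh quotient of the direct sum of the operators $P$ is at most $K\Lambda$, for a fixed $K$. The min-max principle and \eqref{countP} finish the proof. \qed

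\section{Local picture under a circle action: mean value inequalities}\label{s5}

From now on $T$ generates an effective CR $S^1$-action, and $\cH=\cH^{p,q}_{b,m,\le\lambda}$.

By Baouendi, Rothschild and Treves \cite{BRT}, $X$ is covered by charts $\Omega\times(-\theta_0,\theta_0)$, $\Omega\subset\C^d$, in which $T=\partial_\theta$ and $T^{1,0}X$ is spanned by the fields $\partial_{z_j}+i\varphi_{z_j}\partial_\theta$. Here $\varphi$ is a real smooth function on $\Omega$. The Levi form in this basis is $(\varphi_{z_j\overline z_l})$, so $\varphi$ is plurisubharmonic. We take finitely many such charts, each relatively compact in a larger one. Estimates below are uniform on compact subsets of $\Omega$.

In an invariant orthonormal frame, a form $u\in\Omega^{p,q}_m(X)$ is written
\[
u=e^{im\theta}e^{-m\varphi}\widetilde u(z),
\]
with $\widetilde u$ vector valued. The field $\partial_{\overline z_j}-i\varphi_{\overline z_j}\partial_\theta$ acts on $\widetilde u$ as $\partial_{\overline z_j}$. By \eqref{basic}, every $u\in\cH$ satisfies
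\begin{equation}\label{energy}
\int_\Omega|\db\widetilde u|^2e^{-2m\varphi}+m(\cL_qu|u)\le C\Lambda\|u\|^2 .
\end{equation}
Integrals over subsets of $\Omega$ are taken with Lebesgue measure.

\begin{lemma}\label{tube2}
For $u\in\cH$ and small $h$, we have $\int_{B(x,h)}|\widetilde u|^2e^{-2m\varphi}\le C(\Lambda h^2)^q\|u\|^2$.
\end{lemma}

\begin{proof}
We repeat the proof of Lemma \ref{tube} with a cutoff. The function $f$, centered at $x$, is now independent of $\theta$. Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on a ball of fixed radius around $x$. Put $u_\tau=e^{\tau\Box_b}u$, $v=\chi e^{-bf^2/2}u_\tau$ and $J=\|v\|^2$, the norm being taken over the chart. All integrands are independent of $\theta$, so integration by parts produces no boundary terms.

Since $Dv=mv$, \eqref{basic} gives $\|\nb v\|\le Q(v)^{1/2}+C\|v\|$. Thus $Q$ can replace $\cE$ in the derivation of \eqref{ode}. On the support of $d\chi$ we have $c\Lambda^{-1/2}\le f\le\Lambda^{-1/2}$. So the cutoff adds to $|\db_b(\chi e^{-bf^2/2})|^2$ at most $C(1+bf)e^{-bf^2}\le C\Lambda e^{-cb/\Lambda}$. Hence
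\[
J'\ge\big(qb-CA\sqrt b\big)J-C\Lambda e^{-cb/\Lambda}\|u\|^2 .
\]
The integrating factor is comparable to $(h^2b)^q=(\Lambda h^2)^q(b/\Lambda)^q$, and $(b/\Lambda)^qe^{-cb/\Lambda}$ is bounded. Integrating over $[0,1/\Lambda]$ gives $J(0)\le C(\Lambda h^2)^q\|u\|^2$.
\end{proof}

For $R\ge1$ put
\[
\kappa_R(x)=R^{2k}\prod_{j=1}^d\big(\mu_j(x)+R^{-2}\big).
\]
On the set where $\operatorname{rank}\cL\le s$, the functions $\kappa_R$ are uniformly bounded, and they tend to $\mathbf 1_{X_s}\det'\cL$ as $R\to\infty$.

\begin{lemma}\label{sub}
Let $m\ge R^6$, and suppose that $\rho=Rm^{-1/2}$ is small. If $g$ is holomorphic on $B(x,\rho)$, then, with $C$ independent of $R$,
\[
|g(x)|^2e^{-2m\varphi(x)}\le Cm^s\rho^{-2k}\kappa_R(x)\int_{B(x,\rho)}|g|^2e^{-2m\varphi}.
\]
\end{lemma}

\begin{proof}
Diagonalize $(\varphi_{z_j\overline z_l}(x))$ by a unitary map. Its eigenvalues $\nu_j$ are comparable to the $\mu_j(x)$. The polydisc with radii $(dm(\nu_j+R^{-2}))^{-1/2}$ lies in $B(x,\rho)$. On it, $m\varphi$ differs from the real part of a holomorphic polynomial by $O(1+R^3m^{-1/2})=O(1)$. Apply the mean value inequality on this polydisc, and note that $m^d\prod(\mu_j+R^{-2})=m^s\rho^{-2k}\kappa_R$.
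\end{proof}

The next lemma replaces averaging over the leaves of a foliation. It does not require plurisubharmonicity.

\begin{lemma}\label{abp}
Let $\psi$ be real and smooth, and $g$ holomorphic, near $\overline{B(x,h)}\subset\C^d$. Suppose that the complex Hessian of $\psi$ has a kernel of dimension at least $k$ at every point. Then there is a positive measure $\nu$ on $B(x,h)$ such that
\[
|g(x)|^2e^{-\psi(x)}\le\int|g|^2e^{-\psi}d\nu,\qquad \nu(B(y,\rho))\le C(\rho/h)^{2k}\quad\text{for all }y,\rho .
\]
The constant depends only on $d$.
\end{lemma}

\begin{proof}
We may assume $x=0$, $h=1$, $g(0)\ne0$ and $k\ge1$. For $|z|<1$ and $\xi\in\R^{2d}$ put
\[
G(z)=\log|g|^2-\psi+4k\log(1-|z|^2),\qquad F(\xi)=\max_z\,(G(z)+\xi\cdot z).
\]
The function $F$ is convex, and every maximizer is a subgradient of $F$. Let $\Xi$ be the set of $\xi$, $|\xi|<1$, for which the maximizer $z(\xi)$ is unique and the real Hessian $M=-\operatorname{Hess}G(z(\xi))$ is positive definite. This set has full measure in the unit ball, because $F$ is differentiable almost everywhere and Sard's theorem applies to $-\nabla G$. By compactness and the inverse function theorem, $\Xi$ is open. On it $z(\xi)=\nabla F(\xi)$ is smooth and $\operatorname{Hess}F=M^{-1}$.

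At $z=z(\xi)$, choose a complex $k$-plane in the kernel of the complex Hessian of $\psi$. On this plane the real Hessian of $\log|g|^2-\psi$ has trace zero. So the trace of $M$ on it is at most $C(1-|z|^2)^{-2}$. Since $M>0$, at least $2k$ eigenvalues of $M$ obey the same bound. The sum of the principal minors of order $2k$ of $M^{-1}$ therefore satisfies
\begin{equation}\label{minor}
\sum_{|I|=2k}\det(\operatorname{Hess}F)_{II}\ge c(1-|z(\xi)|^2)^{4k}.
\end{equation}

Fix $I$, and fix the coordinates $\xi_i$ with $i\notin I$. On the resulting slice of $\Xi$, the map $\xi_I\mapsto\nabla_IF$ is injective, since $F$ is convex and has positive definite Hessian at points of $\Xi$. Its Jacobian is $\det(\operatorname{Hess}F)_{II}$. If $z(\xi)\in B(y,\rho)$, then $\nabla_IF(\xi)$ lies in a fixed ball of radius $\rho$ in $\R^{2k}$. By change of variables, Fubini's theorem and \eqref{minor},
\[
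\int_{\{\xi\in\Xi:\ z(\xi)\in B(y,\rho)\}}(1-|z(\xi)|^2)^{4k}d\xi\le C\rho^{2k}.
\]
Let $\nu$ be the image of the measure $e|\Xi|^{-1}(1-|z(\xi)|^2)^{4k}d\xi$ under $z(\cdot)$. We have $G(0)\le G(z(\xi))+1$. Exponentiating and averaging over $\Xi$ gives the first inequality.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s6}

Let $N=\dim\cH$, let $u_1,\dots,u_N$ be an orthonormal basis of $\cH$, and let $\Pi=\sum|u_j|^2$.

Let $Y$ be the disjoint union of the bases $\Omega$ of our charts. A partition of unity on $X$ gives a measure on $Y$, with smooth compactly supported density, for which $\int_Y\phi=\int_X\phi\,dv_X$ for every invariant function $\phi$. In particular $N=\int_Y\Pi$. We regard $X_s$ also as a subset of $Y$, and write $|S|$ for the measure of $S\subset Y$.

\medskip\noindent\textbf{Step 1.} We replace the eigenforms by piecewise holomorphic functions. For small $h$, tile $\C^d$ by cubes of side $h$. Let $B_x$ be the ball of radius $(2+\sqrt d)h$ concentric with the cube containing $x$. Then $B(x,2h)\subset B_x$, and the distinct balls have bounded overlap. Let $P_{B}$ be the orthogonal projection of $L^2(B,e^{-2m\varphi})$ onto the holomorphic functions, acting on each component. Define
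\[
u^h(x)=e^{-m\varphi(x)}(P_{B_x}\widetilde u)(x),\qquad\Pi_h=\sum_j|u_j^h|^2 .
\]
Since $\varphi$ is plurisubharmonic, H\"ormander's theorem \cite[Theorem 2.2.3]{Ho} gives $\|g-P_Bg\|\le Ch\|\db g\|$ in $L^2(B,e^{-2m\varphi})$ for each of these balls, with $C$ depending only on $d$. With \eqref{energy} this yields
\begin{equation}\label{approx}
\int_Y\big|\Pi^{1/2}-\Pi_h^{1/2}\big|^2\le Ch^2\Lambda N .
\end{equation}
Each component of $u^h(x)$ is a linear functional of $u$. Hence
\begin{equation}\label{ext}
\Pi_h(x)\le C\sup\{|u^h(x)|^2:u\in\cH,\ \|u\|=1\}.
\end{equation}

\medskip\noindent\textbf{Step 2.} Suppose $s=r$, $m\ge R^6$ and $\rho=Rm^{-1/2}\le h$. Apply Lemma \ref{abp} with $\psi=2m\varphi$ to a component $g$ of $P_{B_x}\widetilde u$. Estimate the integrand by Lemma \ref{sub}, and use Fubini's theorem. The powers of $\rho$ cancel, and \eqref{ext} gives
\begin{equation}\label{rankpt}
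\Pi_h(x)\le Ch^{-2k}m^s\sup_{B_x}\kappa_R .
\end{equation}

\medskip\noindent\textbf{Step 3.} If $s=d-q$, Theorem \ref{B} follows from Theorem \ref{A}. So let $s=r$. Fix a small $\delta$ and put $h=\delta\Lambda^{-1/2}$. If $h\ge m^{-1/2}$, then \eqref{approx} and \eqref{rankpt} with $R=1$ give
\[
N\le C\delta^{-2k}\Lambda^km^s+C\delta^2N ,
\]
and the last term can be absorbed. If $h<m^{-1/2}$, then $m<\Lambda/\delta^2$, and Theorem \ref{A} gives $N\le C\Lambda^d$. This proves Theorem \ref{B}. \qed

\medskip
The same estimates show where the eigenforms are concentrated.

\begin{prop}\label{conc}
Let $S\subset Y$ be measurable, and let $m/\Lambda\to\infty$.
\begin{itemize}
\item[(i)] If $s<r$, then $\limsup\Lambda^{-k}m^{-s}\int_S\Pi\le C|S\cap X_s|$.
\item[(ii)] If $s=r$ and $\lambda\to\infty$, then for every $0<\delta<1$,
\[
\limsup\Lambda^{-k}m^{-s}\int_S\Pi\le C\delta^{-2k}|S\cap X_s|+C\delta^2 .
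\]
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{B}, $N\le C\Lambda^km^s$. For (ii), take $h=\delta\Lambda^{-1/2}\to0$. By \eqref{approx} and \eqref{rankpt}, the upper limit is at most $C\delta^{-2k}\int_S\kappa_R+C\delta^2$ for each $R$. Let $R\to\infty$.

In (i) we have $k=q\ge1$ and $\cL_q\ge\mu_q$. By \eqref{energy}, the integral of $\Pi$ over $\{\mu_q>\eta\}$ is at most $C\Lambda N/(\eta m)=o(\Lambda^km^s)$ for each $\eta>0$. Take $h=Rm^{-1/2}$, so that $h^2\Lambda\to0$. Lemmas \ref{tube2} and \ref{sub}, with \eqref{ext}, give $\Pi_h\le C\Lambda^km^s\kappa_R$. By \eqref{approx}, the upper limit is at most $C\int_{S\cap\{\mu_q\le\eta\}}\kappa_R$. Let $\eta\to0$, and then $R\to\infty$. Since $\mu_q=0$ means $\operatorname{rank}\cL\le s$, this proves (i).
\end{proof}

\section{The scaling technique with two scales}\label{s7}

Fix a sequence $(m,\lambda)$ as in Theorem \ref{C}. We index objects along it by $m$. Call a point $x\in X_s\cap\Omega$ \emph{good} if its orbit is free and one of the following holds:
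\begin{itemize}
\item $x$ is an interior point of $X_s$;
\item condition (a) holds and $x$ is a Lebesgue density point of $X_s$.
\end{itemize}
The non-free orbits of an effective action form a null set. So almost every point of $X_s$ is good. Fix a good point $x$.

If $H$ is holomorphic, we may replace $(\varphi,\theta,\widetilde u)$ by $(\varphi-\Re H,\theta+\operatorname{Im}H,e^{-mH}\widetilde u)$. This does not change $\Pi_h$.

\begin{lemma}\label{normal}
After such a replacement, there are holomorphic coordinates $(z,w)\in\C^k\times\C^s$, centered and orthonormal at $x$, in which
\[
\varphi=\Phi(w)+O\big(|w|^2(|z|+|w|)+\epsilon(z)\big),\qquad \varphi_{z\overline z}=O\big(|w|^2+\epsilon(z)\big).
\]
Here $\Phi(w)=\sum\mu_{k+j}(x)|w_j|^2$. At an interior point $\epsilon=0$. At a density point $\epsilon(z)=|z|^M$, with $M$ as large as we wish.
\end{lemma}

\begin{proof}
Start from orthonormal linear coordinates in which the Levi form at $x$ is $\Phi$. Write $a(z)=\varphi(z,0)$ and $b(z)=\varphi_{\overline w}(z,0)$. By Taylor's formula in $w$, it suffices to remove the pluriharmonic quadratic terms and to arrange that $a$ and $b$ vanish identically, respectively that they are $O(|z|^{M+2})$.

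Near an interior point, the closed form $i\partial\db\varphi$ has constant rank. Its kernel is therefore tangent to a foliation with complex leaves (compare \cite{BK}). Take the leaf through $x$ as $\{w=0\}$. Along it $\varphi_{z\overline z}=0$ and $\varphi_{z\overline w}=0$. So $a$ is pluriharmonic and $\overline b$ is holomorphic. Subtract $a+2\Re(\overline b\cdot w)$ and the pluriharmonic quadratic terms in $w$.

At a density point, first remove all holomorphic and antiholomorphic monomials from the Taylor polynomial of $\varphi$ of degree $M+3$. In this polynomial, the terms that are linear in $(\overline z,\overline w)$ and contain $\overline w_j$ add up to $\mu_{k+j}w_j^*\overline w_j$, where $w_j^*$ is holomorphic and equals $w_j$ to first order. Take $w^*$ as the new coordinate $w$, as in the construction of Bochner coordinates. Now every Taylor monomial of $a$ and $b$ of degree at most $M+1$ involves both $z$ and $\overline z$.

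The Schur complement
\[
\varphi_{z\overline z}-\varphi_{z\overline w}\,\varphi_{w\overline w}^{-1}\,\varphi_{w\overline z}
\]
vanishes on $X_s$ near $x$. A smooth function vanishes to infinite order at a density point of its zero set, so this matrix does so at $x$. Differentiate it in $\overline w$ and set $w=0$. Since $\varphi_{z\overline w}(z,0)=b_z$, we find
\[
b_{z\overline z}=O(|b_z|)+O(|z|^\infty).
\]
Suppose that $b$ vanishes to exact order $\nu\le M+1$. Its leading monomials involve both $z$ and $\overline z$, so the left side has exact order $\nu-2$. The right side has order at least $\nu-1$, a contradiction. Hence $b=O(|z|^{M+2})$. The Schur complement at $w=0$ now shows that $a_{z\overline z}=O(|z|^{2M+2})$, and so $a=O(|z|^{M+2})$.
\end{proof}

At a density point we choose $M>2/\varepsilon$. In both cases $m\epsilon(z)\to0$ uniformly for $|z|\le C\lambda^{-1/2}$. Rescale by
\[
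z=\lambda^{-1/2}z',\qquad w=m^{-1/2}w',
\]
and let $\varphi_m$ be $m\varphi$ in the new variables. Then $\varphi_m\to\Phi(w')$ locally uniformly. For $z'$ bounded, $|w|$ less than a fixed small constant, and $m$ large,
\begin{equation}\label{gauss}
\varphi_m\ge c|w'|^2-1 .
\end{equation}

The orbit of $x$ is free, so it has a neighborhood $\Omega'\times S^1$ in $X$. There $dv_X$ is a smooth multiple of Lebesgue measure, and the factor equals $2^d$ at $x$. For $u$ in the $L^2$ completion of $\Omega^{p,q}_m(X)$, put
\[
\widehat u(z',w')=c_me^{-m\varphi}\widetilde u\ \text{ on }\Omega',\qquad c_m^2=2\pi\,2^d\lambda^{-k}m^{-s},
\]
and extend $\widehat u$ by zero. The map $u\mapsto\widehat u$ is uniformly bounded into $L^2(\C^d)$. It is asymptotically isometric on forms supported in shrinking neighborhoods of the orbit.

Let $\mathfrak F\subset L^2(\C^s)$ be the Fock space of functions $e^{-\Phi}g$ with $g$ entire. The model space and the model operator are
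\[
H_0=L^2(\C^k)\otimes\mathfrak F\otimes\ker\cL_q(x),\qquad\Box_0=-\tfrac14\Delta_{z'} .
\]
The quadratic form of $\Box_0$ is $Q_0(U)=\|\db_{z'}U\|^2$. Let $\Pi_0$ be the orthogonal projection onto $H_0$, followed by the spectral projection $\mathbf 1_{[0,1]}(\Box_0)$.

\begin{lemma}\label{mosco}
Let $v_m$ be forms of frequency $m$, supported in shrinking neighborhoods of the orbit, with $\widehat v_m\to V$ in $L^2(\C^d)$. Then $\|\mathbf 1_{[0,\lambda]}(\Box_b)v_m\|^2\to\|\Pi_0V\|^2$.
\end{lemma}

\begin{proof}
For $\sigma>0$,
\begin{equation}\label{var}
\big((\lambda^{-1}\Box_b+\sigma)^{-1}v_m\big|v_m\big)=\sup_u\big\{2\Re(u|v_m)-\lambda^{-1}Q(u)-\sigma\|u\|^2\big\}.
\end{equation}
We claim that this tends to the supremum of $2\Re(U|V)-Q_0(U)-\sigma\|U\|^2$ over $U\in H_0$.

The maximizers $u_m$ in \eqref{var} have $\|u_m\|$ and $\lambda^{-1}Q(u_m)$ bounded. By \eqref{basic},
\begin{equation}\label{Qas}
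\lambda^{-1}Q(u_m)=\lambda^{-1}\|\nb u_m\|^2+2m\lambda^{-1}(\cL_qu_m|u_m)+o(1).
\end{equation}
Along a subsequence, $\widehat u_m$ converges weakly to some $U$, and $c_m\widetilde u_m$ converges weakly to $e^\Phi U$ on compact sets. On any compact set, the first term on the right of \eqref{Qas} dominates, up to $o(1)$, the integral of
\[
c_m^2\big(|\db_{z'}\widetilde u_m|^2+m\lambda^{-1}|\db_{w'}\widetilde u_m|^2\big)e^{-2\varphi_m}.
\]
Since $m/\lambda\to\infty$, the function $e^\Phi U$ is holomorphic in $w'$. The second term of \eqref{Qas} forces $\cL_q(x)U=0$. Thus $U\in H_0$. Moreover $Q_0(U)$ and $\|U\|^2$ are bounded by the corresponding lower limits, and $(u_m|v_m)\to(U|V)$. This proves the upper bound in the claim.

For the lower bound, consider $U=\eta(z')g(w')e^{-\Phi}\xi$, with $\eta\in C_c^\infty(\C^k)$, $g$ a holomorphic polynomial, and $\xi\in\ker\cL_q(x)$. Finite sums of such elements form a core for $Q_0$. Apply the Gram-Schmidt process to the lifts of $\partial_{z_1},\dots,\partial_{z_k},\partial_{w_1},\dots,\partial_{w_s}$, in this order. Extend $\xi$ with constant coefficients in the resulting frame. Then $\iota_j\xi=0$ for $j>k$, so $\langle\cL_q\xi|\xi\rangle\le C|\varphi_{z\overline z}|$. Define $u_m\in\Omega^{p,q}_m(X)$ by
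\[
\widetilde u_m=c_m^{-1}\eta(\sqrt\lambda\,z)\,g(\sqrt m\,w)\,\chi(w)\,\xi ,
\]
where $\chi$ is a fixed cutoff with small support, equal to $1$ near $0$. By \eqref{gauss} and dominated convergence,
\[
\widehat u_m\to U,\qquad\|u_m\|\to\|U\|,\qquad\lambda^{-1}\|\nb u_m\|^2\to Q_0(U).
\]
By Lemma \ref{normal}, $m(\cL_qu_m|u_m)\le C\int(|w'|^2+1)|\widehat u_m|^2=O(1)$. Hence $\lambda^{-1}Q(u_m)\to Q_0(U)$. The same argument applies to finite sums, and the claim follows.

The spectral measures of $\lambda^{-1}\Box_b$ at $v_m$ have bounded mass. The functions $(t+\sigma)^{-1}$ span a dense subspace of $C_0[0,\infty)$. So these measures converge vaguely to the spectral measure of $\Box_0$ at the projection of $V$ onto $H_0$. The limit has no atom at $1$, and therefore the masses of $[0,1]$ converge.
\end{proof}

Put
\[
\mathfrak a(x)=\binom dp\binom kq\frac{\det'\cL_x}{2^{k+1}\pi^{d+1}k!}.
\]

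\begin{prop}\label{point}
Let $0<\delta<1$ and $h=\delta\lambda^{-1/2}$. At every good point,
\[
\limsup\big|\lambda^{-k}m^{-s}\Pi_h(x)-\mathfrak a(x)\big|\le C\delta ,
\]
where $C$ is independent of $\delta$ and locally uniform in $x$.
\end{prop}

\begin{proof}
Let $\widehat B_m$ be the ball $B_x$ in the variables $(z',w')$. It suffices to treat subsequences along which $\sqrt\lambda$ times the vector from $x$ to the center of $B_x$ converges. Since $m^{-1/2}=o(\lambda^{-1/2})$, the sets $\widehat B_m$ then converge to $B'\times\C^s$. Here $B'\subset\C^k$ is an ellipsoid with $B(0,c\delta)\subset B'\subset B(0,C\delta)$.

Consider the space of functions $e^{-\varphi_m}g$ with $g$ holomorphic on $\widehat B_m$, extended by zero. Give it the inner product that defines $P_{B_x}$, normalized so that its density tends uniformly to $1$. Let $K_m$ be its reproducing kernel at the origin. The mean value inequality shows that $\|K_m\|$ is bounded.

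Any weak limit $K$ of $K_m$ lies in $A^2(B')\otimes\mathfrak F$, where $A^2$ is the Bergman space. By \eqref{gauss} and dominated convergence, $K$ reproduces the value at the origin of $e^{-\Phi}g$ for every polynomial $g$. These functions are dense. So $K=K'(z')K''(w')$ is the product of the reproducing kernels of $A^2(B')$ and $\mathfrak F$ at the origin. By Montel's theorem, $\|K_m\|^2=K_m(0)\to K(0)=\|K\|^2$. Hence $K_m\to K$ strongly.

Let $\xi$ be a unit vector in the fiber. The functional $u\mapsto c_m\langle u^h(x)|\xi\rangle$ equals $(u|v_m)$ for a form $v_m$ supported over $B_x$, with $\widehat v_m\to K\xi$. Apply Lemma \ref{mosco} and sum over an orthonormal basis of vectors $\xi$. Since $\dim\ker\cL_q(x)=\binom dp\binom kq$, we get
\[
c_m^2\Pi_h(x)\longrightarrow\binom dp\binom kq\,\|K''\|^2\,\|\mathbf 1_{[0,1]}(\Box_0)K'\|^2 .
\]
Here $\|K''\|^2=(2/\pi)^s\det'\cL_x$. The function $K'$ is supported in $B(0,C\delta)$, has integral $1$, and satisfies $\|K'\|_{L^1}\le(|B'|K'(0))^{1/2}\le C$. So its Fourier transform is $1+O(\delta)$ on the ball of radius $2$ in $\R^{2k}$. That ball has volume $(4\pi)^k/k!$, and Plancherel's theorem gives
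\[
\|\mathbf 1_{[0,1]}(\Box_0)K'\|^2=\frac{1+O(\delta)}{\pi^kk!}.
\]
For $k=0$ this factor is $1$. Dividing by $2\pi\,2^d$ gives $(1+O(\delta))\mathfrak a(x)$.
\end{proof}

\section{Proof of Theorems \ref{C} and \ref{D}}\label{s8}

\begin{proof}[Proof of Theorem \ref{C}]
Fix $0<\delta<1$ and $\eta>0$, and let $h=\delta\lambda^{-1/2}$. By Proposition \ref{point} and Egorov's argument, there is a measurable set $S\subset X_s$ with $|X_s\setminus S|<\eta$ on which
\[
|\lambda^{-k}m^{-s}\Pi_h-\mathfrak a|\le2C\delta
\]
for all sufficiently late terms of the sequence. By Theorem \ref{B}, \eqref{approx} and the Cauchy-Schwarz inequality, $\int_Y|\Pi-\Pi_h|\le C\delta\lambda^km^s$. Now apply Proposition \ref{conc} to $Y\setminus S$. We obtain
\[
\limsup\Big|\frac N{\lambda^km^s}-\int_{X_s}\mathfrak a\,dv_X\Big|\le C\delta+C\delta^{-2k}\eta .
\]
Let $\eta\to0$, and then $\delta\to0$.
\end{proof}

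\begin{rmk}\label{sharp}
Suppose $q\le d-r$. Theorem \ref{C} applies to every sequence with $1\ll\lambda\ll m$. Hence there is a $C$ such that $\dim\cH^{p,q}_{b,m,\le\lambda}\ge C^{-1}\lambda^{d-r}m^r$ whenever $C\le\lambda\le m/C$. When $r=d-q$, the space $V=\bigoplus_{|m'-m|\le\ell}\cH^{p,q}_{b,m',\le\lambda}$ shows that Theorem \ref{A} is sharp in $\ell$, $\lambda$ and $m$ simultaneously.
\end{rmk}

The next construction uses the known relation between $\db$-Laplacians and Schr\"odinger operators whose potential vanishes on a Cantor set (compare \cite{FS}).

\begin{proof}[Proof of Theorem \ref{D}]
For $i\ge1$, choose a smooth $1$-periodic function $\phi_i\ge0$, not identically zero, whose support has measure at most $2^{-i-1}$ in each period. There is $c_i>0$ such that $\int_0^1(|g'|^2+\phi_i|g|^2)\ge c_i\int_0^1|g|^2$ for all $g\in H^1(0,1)$. Rescaling and summing over periods gives, for every integer $n\ge1$,
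\begin{equation}\label{schr}
\int_0^1\big(|g'|^2+n^2\phi_i(nx)|g|^2\big)dx\ge c_in^2\int_0^1|g|^2dx .
\end{equation}
By the hypothesis on $\lambda_m$, we can choose $m_1<m_2<\cdots$ so that, with $n_i=\lceil(i\lambda_{m_i}/c_i)^{1/2}\rceil$,
\[
m_i\ge i\lambda_{m_i},\qquad n_i^{i+2}\|\phi_i\|_{C^i}\le2^{-i}m_i .
\]
Then $\mathcal V(x)=\sum_im_i^{-1}n_i^2\phi_i(n_ix)$ is smooth, periodic and nonnegative. It vanishes on at least half of each period.

Let $M=(\C/\mathbb Z[\sqrt{-1}])^d$ with its flat metric. Let $L$ be the exterior tensor product of the following Hermitian line bundles:
\begin{itemize}
\item on the first factor, a bundle of degree one with curvature proportional to $\mathcal V(\Re z_1)$;
\item on the next $q-1$ factors, the trivial bundle;
\item on the last $d-q$ factors, bundles of degree one with constant curvature.
\end{itemize}
Let $X$ be the unit circle bundle of $L^*$. Then $r=d-q+1$ and $s=d-q$, and $X_s=\{\mathcal V=0\}$ has positive measure.

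The metric is flat and the Levi form is diagonal, with entries $\cL_{jj}$. So for $u=\sum u_{IJ}\,e^I\wedge\overline e^J\in\Omega^{p,q}_m(X)$,
\[
Q(u)\ge\sum_{I,J}\sum_{j\in J}\|Z_ju_{IJ}\|^2,
\]
and
\[
\|Z_ju_{IJ}\|^2=\tfrac12\big(\|Z_ju_{IJ}\|^2+\|\overline Z_ju_{IJ}\|^2\big)+m(\cL_{jj}u_{IJ}|u_{IJ}).
\]
Take $m=m_i$. If $J$ contains an index $j>q$, the corresponding term is at least $cm_i\|u_{IJ}\|^2$. Otherwise $1\in J$. The function $|u_{IJ}|$ is invariant, and its derivative in $x_1=\Re z_1$ is bounded by $C(|Z_1u_{IJ}|+|\overline Z_1u_{IJ}|)$. So by \eqref{schr},
\[
\|Z_1u_{IJ}\|^2\ge c\int\big(|\partial_{x_1}|u_{IJ}||^2+m_i\mathcal V|u_{IJ}|^2\big)dv_X\ge c\,i\lambda_{m_i}\|u_{IJ}\|^2 .
\]
Thus $Q(u)\ge c\,i\lambda_{m_i}\|u\|^2$, with $c$ independent of $i$. For large $i$ there is no eigenvalue at or below $\lambda_{m_i}$.
\end{proof}

\section{Applications}\label{s9}

\subsection{Kohn-Rossi cohomology}

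\begin{proof}[Proof of Corollary \ref{E}]
Suppose $X_{d-q}$ has positive measure. Then $s=d-q$, and Theorem \ref{C} with $\lambda=\sqrt m$ shows that the order in \eqref{WZ} is attained.

Suppose $X_{d-q}$ has measure zero. Then $r\ne d-q$, because $X_r$ is open and nonempty. If $r<d-q$, Theorem \ref{B} improves \eqref{WZ} by the factor $(\Lambda/m)^{d-q-r}$. If $r>d-q$, apply Proposition \ref{conc}(i) with $S=Y$. The statement about cohomology is the case $\lambda=0$.
\end{proof}

\subsection{Semipositive line bundles}

\begin{proof}[Proof of Corollary \ref{F}]
We may assume that $M$ is connected. Let $\pi:X\to M$ be the unit circle bundle of $L^*$. Its Levi form is a positive multiple of the curvature of $L$. The $\db_b$-complex of $\pi^*E$-valued $(0,\bullet)$-forms of frequency $m$ is the Dolbeault complex of $L^m\otimes E$. As noted in Section \ref{s2}, Theorem \ref{B} holds with the coefficient bundle $\pi^*E$. Take $\lambda=0$.
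\end{proof}

\end{document}
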